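\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Uncrossing Pairwise-Planar Multiflows One Path at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar multiflow is \emph{uncrossed} when no two of its flow-carrying paths cross.
Chekuri, Naves, Poremba and Shepherd showed that a feasible instance has such a flow as soon as every \emph{two} of its demands can be drawn in faces without crossing.
We give a short, self-contained proof of their theorem.
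Among the paths used by feasible flows, we find one that is crossed by none of the others.
We then send as much flow along it as feasibility allows, and repeat.
The proof needs only an exchange of subpaths and the Jordan curve theorem.
It assumes nothing about connectivity, and it also respects node capacities.
\end{abstract}

\section{Introduction}

A \emph{multiflow} routes the edges of a \emph{demand graph} $H$ along paths of a capacitated \emph{supply graph} $G$.
When $G$ is drawn in the plane, it is useful to have a solution whose paths do not cross, because such a solution can be rounded to an integral one at a constant loss \cite{CNPS,GKS,STV}.
The layout $(G,H)$ is called \emph{uncrossable} if every choice of capacities and demand values that admits a feasible multiflow also admits an uncrossed one.
The classical examples are the \emph{fully-planar} layouts, in which all demands can be added to the drawing of $G$ at once \cite{MNS}.

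Chekuri, Naves, Poremba and Shepherd \cite{CNPS} found that it is enough to be able to add the demands two at a time.
They call such layouts \emph{pairwise-planar}.
The drawing of a demand may depend on the demand it is paired with, and $G+H$ may have arbitrarily large genus.
Their main result on these layouts is the following (Theorems~1.1 and~3.8 of \cite{CNPS}).

\begin{theorem}\label{thm:main}
Every pairwise-planar layout $(G,H)$ is uncrossable.
\end{theorem}

The proof in \cite{CNPS} has three stages.
First it minimizes a quadratic measure of crossing, so that two paths cross at most once.
Then it commits demands to faces and shows that the supports belonging to different faces are nested.
Finally it applies induction, moving demands from one face to another.
Much of the effort goes into checking that a repair made in one place creates no crossing elsewhere.

We avoid repairs altogether.
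Call a path \emph{usable} if it carries positive flow in at least one feasible multiflow.

\begin{question}\label{q:path}
Is there a usable path that no usable path crosses?
\end{question}

Such a path is safe to route immediately, since nothing routed later can cross it.
A positive answer therefore gives Theorem~\ref{thm:main} by a few lines of induction.
For a fully-planar layout the answer comes from a familiar choice: close each usable path with its demand, and take a minimal disk bounded by one of these curves.
For a pairwise-planar layout there is one new obstacle, namely that a usable path may start inside this disk and end outside.
We show that such an escaping path, once rerouted, has strictly more of the graph on its outer side.
Escapes are thus ruled out by a second extremal choice, and the answer to Question~\ref{q:path} is again yes.

We prove Theorem~\ref{thm:main} for arbitrary plane graphs, with capacities on nodes as well as edges.\footnote{Cut nodes deserve attention. The last step of the induction in \cite{CNPS} separates two crossing demands by moving one to another face. With cut nodes, one may instead have to redraw it in the same face. For example, a path on five nodes with $H=K_5$ is pairwise-planar and not fully-planar, yet has only one face. Our proof needs no separate case for this.}
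The theorem is an existence statement.
We do not revisit the algorithmic and ``strongly uncrossed'' variant in \cite[Theorem~3.9]{CNPS}, or the rounding and hardness results of that paper.

\subsection{Organization of the Paper}

Section~\ref{sec:prelims} gives the definitions and the one fact about flows that we need.
Section~\ref{sec:main} proves two lemmas about disks, answers Question~\ref{q:path}, and deduces Theorem~\ref{thm:main}.

\subsection{Related Work}

Repeatedly routing flow on an extreme path goes back to the planar maximum flow algorithm of Ford and Fulkerson \cite{FF}.
Matsumoto, Nishizeki and Saito \cite{MNS} build fully-planar multiflows in this manner, and our induction follows their scheme.
The proof in \cite{CNPS} instead removes crossings from a given flow, in the style of \cite{HMMV,Naves}.

The minimal disk argument is due to Goemans and Williamson \cite{GW}.
They observed that, in a family of planar cycles closed under exchanging subpaths, a cycle with minimal interior crosses no other member.
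Schlomberg, Thiele and Vygen \cite[Proposition~19]{STV} obtain laminar cycle packings by setting aside, one at a time, a cycle that crosses none of the rest.
These arguments take place in one plane graph containing all the demands, which a pairwise-planar layout does not provide.
Our contribution is Proposition~\ref{prop:key}, which recovers their conclusion without such a drawing.

Poremba and Shepherd \cite{PS} recently introduced stellar-planar layouts, and expect them to be uncrossable too.
Their demands need not lie on faces, so our argument does not apply to them.

\section{Uncrossed Multiflows}\label{sec:prelims}

\subsection{Multiflow Preliminaries}

The graphs $G$ and $H$ are finite and undirected, and share their nodes.
We merge parallel demands, and assume that each demand has two distinct ends.
Paths are simple, and $P[a,b]$ is the subpath of $P$ between $a$ and $b$.

A \emph{multiflow} $f$ gives a value $f(P)\ge0$ to each path $P$ of $G$ that joins the ends of a demand.
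An \emph{instance} $(G,H,u,d)$ specifies a value $d(h)$ for each demand, and a capacity $u$ for each edge and node of $G$.
Node capacities may be infinite.
The multiflow is \emph{feasible} if the paths of each demand $h$ carry $d(h)$ in total, and the paths through each edge or node carry at most its capacity.
The feasible multiflows form a polytope.

\subsection{Crossings and Arcs}

We fix a drawing of $G$ on the oriented sphere, and identify subgraphs with sets of points.
All curves are polygonal.
A simple closed curve bounds two closed disks.
If the curve lies in a closed disk $D$, then one of its two disks is contained in $D$, and so has its interior in $\inter D$.

\begin{definition}[Crossing]
Let $Z$ be a maximal common subpath of paths $P$ and $Q$, possibly a single node, that contains no end of either path.
The paths \emph{cross} at $Z$ if the two edges by which $P$ leaves $Z$ alternate around $Z$ with the two edges by which $Q$ leaves $Z$.
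A multiflow is \emph{uncrossed} if no two paths with positive flow cross.
\end{definition}

Once $P$ is given a direction, every other edge at an internal node of $P$ lies on its left or on its right.
We use only the following consequence of crossing.
\begin{equation}\label{eq:cross}
\text{If $Q$ crosses $P$, then at some node internal to both, $Q$ has an edge on the left of $P$.}
\end{equation}

\begin{definition}[Arc, Pairwise-Planar]
An \emph{arc} for a demand or a path is a simple curve that joins its two ends and is otherwise disjoint from $G$.
The layout $(G,H)$ is \emph{pairwise-planar} if every demand has an arc, and every two distinct demands have internally disjoint arcs.
\end{definition}

\subsection{Usable Paths}

Recall that a path $P$ is \emph{usable} for an instance if $f(P)>0$ for some feasible $f$.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $P$ and $Q$ be usable paths with common nodes $a$ and $b$.
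If replacing $P[a,b]$ by $Q[a,b]$ turns $P$ into a path $P'$, then $P'$ is usable.
\end{lemma}

\begin{proof}
Averaging two feasible multiflows gives one that is positive on both $P$ and $Q$.
Replacing $Q[a,b]$ by $P[a,b]$ turns $Q$ into a walk, which contains a path $Q'$ with the same ends.
Together, $P'$ and $Q'$ use no edge or node more often than $P$ and $Q$ do.
So we may move a small amount of flow from $P$ to $P'$, and the same amount from $Q$ to $Q'$.
\end{proof}

For usable paths $P$ and $Q$, let $Q^P$ be $Q$ \emph{rerouted along} $P$: the part of $Q$ between its first and last nodes on $P$ is replaced by the corresponding part of $P$.
If the paths are disjoint, then $Q^P=Q$.
This is a path with the same ends as $Q$, and it is usable by Lemma~\ref{lem:exchange}.
Apart from a subpath of $P$, it lies in the components of $G\setminus P$ that contain an end of $Q$.
Here $G\setminus P$ is a difference of point sets, so an edge off $P$ with both ends on $P$ gives a component of its own.

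\section{Uncrossed Flows in Pairwise-Planar Instances}\label{sec:main}

Throughout this section the layout is pairwise-planar.
We consider each usable path with both of its directions.

\subsection{The Two Sides of a Path}

Let $P$ be a directed usable path.
For every arc $\gamma$ for $P$, the closed curve $P\cup\gamma$ bounds a \emph{left disk} and a \emph{right disk} of $P$, named after the side of $P$ on which they lie.
Each component of $G\setminus P$ lies in the interior of one of the two.
We define two sets that do not depend on $\gamma$.
\begin{itemize}
\item $L(P)$ is the union of the components of $G\setminus P$ that lie in \emph{every} left disk of $P$.
\item $R(P)$ is the union of the components of $G\setminus P$ attached to the right of $P$ at an internal node.
\end{itemize}
The definitions are deliberately not symmetric.
A component attached to the left of $P$ at an internal node belongs to $L(P)$, and $R(P)$ lies in the interior of every right disk.
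We write $K(P)=P\cup R(P)$, which is a connected subgraph of $G$.

\begin{definition}[Escaping, Sealed]
A usable path \emph{escapes} from $P$ if it has one end in $L(P)$ and the other outside $P\cup L(P)$.
We call $P$ \emph{sealed} if no usable path escapes from it.
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9,dot/.style={circle,fill=black,inner sep=1.3pt}]
\draw[line width=4pt,blue!25] (1.5,1)--(1.5,0)--(5,0);
\draw (0,0)--(5,0) (1.5,0)--(1.5,1) (2.5,0)--(2.5,-0.8);
\draw[->] (0,0)--(0.8,0);
\draw[dashed] (0,0) .. controls (0,2.4) and (6.4,2.4) .. (6,0)
  .. controls (5.8,-0.8) and (4.4,-0.8) .. (4,0);
\draw[dashed,blue] (1.5,1) to[bend left=20] (5,0);
\node[dot,label=left:$s$] at (0,0) {};
\node[dot,label=below left:$t$] at (4,0) {};
\node[dot,label=left:$x$] at (1.5,1) {};
\node[dot,label=right:$y$] at (5,0) {};
\node[dot] at (1.5,0) {};
\node[dot] at (2.5,0) {};
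\node[dot,label=left:$R(P)$] at (2.5,-0.8) {};
\node at (3,2.05) {$\gamma$};
\node[blue] at (3.6,1.1) {$\delta$};
\node[blue] at (2.3,0.35) {$S$};
\begin{scope}[xshift=8.5cm]
\draw[line width=4pt,blue!25] (1.3,1)--(1.3,0)--(3.5,0);
\draw (0,0)--(5,0) (1.3,0)--(1.3,1);
\draw[->] (0,0)--(0.7,0);
\draw[dashed] (0,0) .. controls (0,2.4) and (5,2.4) .. (5,0);
\draw[dashed,blue] (1.3,1) to[bend left=30] (3.5,0);
\node[dot,label=left:$s$] at (0,0) {};
\node[dot,label=right:$t$] at (5,0) {};
\node[dot,label=left:$x$] at (1.3,1) {};
\node[dot,label=below:$y$] at (3.5,0) {};
\node[dot,label=below:$a$] at (1.3,0) {};
\node at (2.5,2.05) {$\gamma$};
\node[blue] at (2,0.35) {$Q$};
\end{scope}
\end{tikzpicture}
\caption{In both pictures $P$ runs from $s$ to $t$, and dashed curves are arcs.
(Left) The highlighted path $S$ escapes from $P$, and all of $K(P)$ lies on $S$ or is attached to its right.
(Right) The highlighted path $Q$, directed from $x$ to $y$, is nested in $P$.}
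\label{fig:lemmas}
\end{figure}

The first lemma says that an escape enlarges the right side (Figure~\ref{fig:lemmas}, left).

\begin{lemma}\label{lem:escape}
If $T$ escapes from $P$, then $S=T^P$ can be directed so that $R(P)\subseteq R(S)$ and $K(P)\subsetneq K(S)$.
\end{lemma}

\begin{proof}
Let $x\in L(P)$ and $y\notin P\cup L(P)$ be the ends of $T$.
They lie in different components of $G\setminus P$, so $S$ meets $P$.
Choose internally disjoint arcs $\gamma$ for $P$ and $\delta$ for $T$, and let $D$ be the left disk of $P$ given by $\gamma$.
The arc $\delta$ starts at $x\in\inter D$ and avoids $P\cup\gamma$, so it lies in $\inter D$.
In particular $y\in\inter D$, and hence $S\subseteq D$.
Thus $S\cup\delta$ bounds a disk $D'\subseteq D$.
Direct $S$ so that $D'$ is a left disk of $S$.

The connected graph $K(P)$ meets $S$ and avoids $\inter D$.
It therefore avoids $x$, $y$ and $\inter D'$.
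So every component of $K(P)\setminus S$ is attached to $S$ at an internal node, and on the right.
This shows $K(P)\setminus S\subseteq R(S)$.
Both claims follow, since $R(P)$ is disjoint from $S\subseteq D$, and $x\in K(S)\setminus K(P)$.
\end{proof}

The second lemma says that moving inwards shrinks the left side (Figure~\ref{fig:lemmas}, right).

\begin{definition}[Nested]
A directed usable path $Q$ is \emph{nested} in $P$ if
\begin{enumerate}[label=(\roman*),noitemsep]
\item $Q\subseteq P\cup L(P)$,
\item $Q$ has the same ends as $P$ or has an end in $L(P)$, and
\item $R(Q)$ meets $P$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:nested}
If $Q$ is nested in $P$, then $L(Q)\subsetneq L(P)$.
\end{lemma}

\begin{proof}
Let $D$ be any left disk of $P$, given by an arc $\gamma$.
We first find an arc for $Q$ in $D$.
If $Q$ has the same ends as $P$, take $\gamma$.
Otherwise $Q$ has ends $x\in L(P)$ and $y\in P\cup L(P)$.
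Choose an arc $\delta$ for $Q$ that is internally disjoint from some arc for $P$.
Since $\delta$ starts in $L(P)$, it stays in the left disk given by that arc.
Hence, if $y$ is an internal node of $P$, then $\delta$ reaches $y$ from the left.
So $\delta$ starts in $\inter D$, and it either reaches $y$ from $\inter D$ or finishes at an end of $\gamma$.
As $\delta-y$ avoids $P$, it can leave or enter $D$ only through $\gamma$.
If $\delta$ meets $\gamma$, replace the part between its first and last points on $\gamma$ by the corresponding part of $\gamma$.
The result is an arc for $Q$ in $D$.

By (i), this arc and $Q$ bound a disk $D'\subseteq D$.
The interior of $D'$ avoids $P$, so by (iii) it does not contain $R(Q)$.
Thus $D'$ is a left disk of $Q$, and $L(Q)\subseteq\inter D'\subseteq\inter D$.
As $D$ was arbitrary, $L(Q)\subseteq L(P)$.
Finally, (ii) and (iii) show that $Q$ is not contained in $P$.
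So $Q$ contains a point of $L(P)$, and that point is not in $L(Q)$.
\end{proof}

\subsection{Uncrossing Procedure}

We can now answer Question~\ref{q:path}.

\begin{proposition}\label{prop:key}
If there is a usable path, then there is one that no usable path crosses.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:escape}, a directed usable path with inclusionwise maximal $K$ is sealed.
So we may choose a sealed path $P$ with $L(P)$ inclusionwise minimal.
Since $P$ is sealed,
\begin{equation}\label{eq:sealed}
T^P\subseteq P\cup L(P)\quad\text{for every usable path $T$ with an end in $L(P)$.}
\end{equation}

\emph{No path is nested in $P$.}
Otherwise choose a nested path $Q$ with $K(Q)$ inclusionwise maximal.
Lemma~\ref{lem:nested} gives $L(Q)\subsetneq L(P)$, so $Q$ is not sealed.
Let $T$ escape from $Q$.
It has an end in $L(Q)\subseteq L(P)$, so after replacing $T$ by $T^P$ we may assume by \eqref{eq:sealed} that $T\subseteq P\cup L(P)$.
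Direct $S=T^Q$ as in Lemma~\ref{lem:escape}.
Then $S\subseteq T\cup Q\subseteq P\cup L(P)$, the path $S$ has an end in $L(P)$, and $R(S)\supseteq R(Q)$ meets $P$.
So $S$ is nested in $P$, and $K(S)\supsetneq K(Q)$.
This contradicts the choice of $Q$.

\emph{No usable path crosses $P$.}
Suppose that $T$ does.
By \eqref{eq:cross}, $T$ has an edge $e$ on the left of $P$ at a node $a$ internal to both paths.
Follow $T$ from $a$ along $e$ into $L(P)$.
If it returns to $P$, first at $b$, let $Q$ be obtained from $P$ by replacing $P[a,b]$ with $T[a,b]$.
If it does not return, then it ends in $L(P)$, and we let $Q=T^P$.
In both cases $Q$ is usable by Lemma~\ref{lem:exchange}, and satisfies (i) and (ii); in the second case we use \eqref{eq:sealed}.
Moreover, $a$ is an internal node of $Q$ and $e$ is an edge of $Q$.
So one of the two edges of $P$ at $a$ is not on $Q$.
Directing $Q$ so that this edge is on its right gives (iii).
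Thus $Q$ is nested in $P$, which we have just excluded.
\end{proof}

The main result follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a feasible instance on $(G,H)$.
We use induction on the number of usable paths.
If there are none, then the zero multiflow is feasible.
Otherwise take $P$ from Proposition~\ref{prop:key}, and let $\lambda>0$ be the maximum of $f(P)$ over all feasible multiflows $f$.
Subtract $\lambda$ from the value of the demand routed by $P$, and from the capacity of every edge and node of $P$.

The new instance is feasible and has the same layout.
Adding $\lambda$ units on $P$ to any of its feasible multiflows gives a feasible multiflow for the old instance.
Hence every path usable in the new instance was usable before, and $P$ is no longer usable, by the maximality of $\lambda$.
By induction, the new instance has a feasible uncrossed multiflow.
Its paths are usable in the old instance, so none of them crosses $P$.
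Adding $\lambda$ units on $P$ gives the required multiflow.
\end{proof}

\end{document}
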